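\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\heat}{\left(\partial_t-\Delta\right)}

\begin{document}

\title{On Type IIb mean curvature flows of superlinear graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cheng's theorem that a convex entire graph
$(y,u(|y|))$ over $\R^n$, $n\geq2$, with $u'(r)\geq cr^{\epsilon}$ for large
$r$ has a Type IIb mean curvature flow. The proof is one application of the
maximum principle to a quadratic polynomial. It needs neither convexity nor
symmetry, and applies to every graph of superlinear growth. We also prove
Cheng's criterion for more general hypersurfaces without the noncollapsing
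hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A family of immersions $x:M^n\times[0,\infty)\to\R^{n+1}$, continuous for
$t\geq0$ and smooth for $t>0$, is a \emph{longtime solution} to the mean
curvature flow with initial data $x_0=x(\cdot,0)$ if
\begin{equation}\label{mcf}
\frac{\partial x}{\partial t}=\vec{\mathbf H}=-H\nu .
\end{equation}
Here $\nu$ is a unit normal to $M_t=x(M^n,t)$. We write $A$ for the second
fundamental form. When $M_t$ is the graph of $U(\cdot,t)$, the flow is
described, up to tangential motion, by
\begin{equation}\label{graph}
\frac{\partial U}{\partial t}
=\sqrt{1+|DU|^2}\,\operatorname{div}\frac{DU}{\sqrt{1+|DU|^2}} .
\end{equation}
By the work of Ecker and Huisken \cite{EH91}, this equation can be solved for
all time from any locally Lipschitz function on $\R^n$. Longtime solutions
are sorted by the decay of their curvature.

\begin{defn}
A longtime solution is of \emph{Type III} if $t|A|^2$ is bounded on
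$M^n\times(0,\infty)$, and of \emph{Type IIb} otherwise.
\end{defn}

Graphs with bounded gradient give Type III solutions \cite{EH89}. In the
other direction, Cheng \cite[Theorem 1.2]{C} proved that the flow of a convex
entire graph $(y,u(|y|))$ over $\R^n$, $n\geq2$, is of Type IIb whenever
\begin{equation}\label{cheng}
u'(r)\geq cr^{\epsilon}\quad\text{for } r\geq N,
\end{equation}
where $c,\epsilon,N>0$. That proof extends Andrews' noncollapsing theorem to
noncompact flows, invokes the derivative estimates of Haslhofer and Kleiner,
proves a weighted estimate for the normalized flow, and ends with a
compactness argument. Isenberg, Wu and Zhang \cite{IWZ} later used matched
asymptotics and barriers to construct particular rotationally symmetric
Type IIb solutions with prescribed curvature rates.

Condition \eqref{cheng} gives $u(r)/r\to+\infty$, and this turns out to be
all that is needed. Thus Cheng's theorem is contained in the following one.

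\begin{thm}\label{main}
Let $n\geq2$, and let $u:\R^n\to\R$ be continuous with
\begin{equation}\label{super}
\lim_{|y|\to\infty}\frac{u(y)}{|y|}=+\infty .
\end{equation}
Then every longtime solution with initial data $x_0(p)=(p,u(p))$,
$p\in\R^n$, satisfies $\sup_{M^n\times(0,\infty)}tH^2=\infty$. Since
$H^2\leq n|A|^2$, it is of Type IIb.
\end{thm}

\begin{rem}
(1) A point of a Type III solution travels a distance $O(\sqrt t)$ by time
$t$. A superlinear graph, however, fits inside arbitrarily narrow
hyperboloids, and as these pinch off they push it away faster than any
multiple of $\sqrt t$. Comparison with hyperboloids is classical; see
\cite[Chapter 3]{E}, where it is used to produce neck pinches. The bound on
the distance travelled also appears, in normalized form, in \cite{C}. Our
contribution is to observe that these two facts alone give the theorem.

(2) Linear growth in place of \eqref{super} is not enough, by the result of
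\cite{EH89} quoted above.
\end{rem}

In \cite{C} the theorem on graphs is deduced from a criterion
\cite[Theorem 2.3]{C} that compares $H$ with $W=\langle\nu,\omega\rangle$,
where $\omega$ is a fixed unit vector. Our proof of Theorem \ref{main}
bypasses this criterion. Since it applies to other hypersurfaces too, we
give it a separate short proof, in the following form.

\begin{thm}\label{general}
Let $x_0:M^n\to\R^{n+1}$ be a smooth proper immersion. Assume that
\begin{enumerate}
\item[(i)] $\langle x_0,e\rangle$ is bounded below for some unit vector $e$
with $\langle e,\omega\rangle\neq0$;
\item[(ii)] there are numbers $\Lambda_\pm(R)$, with $\Lambda_\pm(R)=o(R)$ as
$R\to\infty$, such that at $t=0$
\[
\Lambda_-(R)H\leq W\leq\Lambda_+(R)H\quad\text{wherever } |x_0|\leq R .
\]
\end{enumerate}
Then no longtime solution with initial data $x_0$, smooth up to $t=0$, is of
Type III.
\end{thm}

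The paper is arranged as follows. Section \ref{s2} contains the whole proof
of Theorem \ref{main}. The remaining sections are supplements. In Section
\ref{s3} the same computation gives a rate of escape for all solutions of
\eqref{graph} with superlinear initial data. In Section \ref{s4} we prove
Theorem \ref{general} and compare it with Cheng's criterion. We do not
revisit the results of \cite{C} on asymptotic behavior.

\section{Proof of Theorem \ref{main}}\label{s2}

Write $x=(y,z)\in\R^n\times\R$. Equation \eqref{mcf} says that
$\partial_tx=\Delta x$, where $\Delta$ is the Laplacian of $M_t$. Hence
\[
\heat|x|^2=-2n,\qquad \heat z^2=-2|\nabla z|^2\geq-2 .
\]
For $0<a\leq\frac14$ put
\[
f=|y|^2-az^2+t=|x|^2-(1+a)z^2+t .
\]
Since $n\geq2$,
\begin{equation}\label{sub}
\heat f\leq-2n+2(1+a)+1<0 .
\end{equation}

\medskip\noindent\textbf{Proof of Theorem \ref{main}.}
Suppose that $|H|\leq K/\sqrt t$ everywhere, and choose $a$ so small that
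$4aK^2<1$. Integrating \eqref{mcf} gives
\begin{equation}\label{move}
|x(p,t)-x_0(p)|\leq2K\sqrt t .
\end{equation}
Fix $T>0$. For $t\leq T$ and $|p|$ large, \eqref{move} yields
\[
f(p,t)\leq\bigl(|p|+2K\sqrt T\bigr)^2-a\bigl(u(p)-2K\sqrt T\bigr)^2+T,
\]
which tends to $-\infty$ as $|p|\to\infty$ by \eqref{super}. So $f$ attains
its maximum on $\R^n\times[0,T]$. At a maximum with $t>0$ we would have
$\heat f\geq0$, contrary to \eqref{sub}. As $T$ is arbitrary, for all
$t\geq0$ we get
\begin{equation}\label{key}
|y|^2-az^2+t\leq C_a:=\max_{p\in\R^n}\bigl(|p|^2-au(p)^2\bigr)<\infty .
\end{equation}
Evaluating at $p=0$ and using \eqref{move} once more, we find
\[
t\leq C_a+a\bigl(|u(0)|+2K\sqrt t\bigr)^2 .
\]
Divide by $t$ and let $t\to\infty$. This gives $1\leq4aK^2$, a
contradiction. \hfill$\Box$

\section{The rate of escape}\label{s3}

Inequality \eqref{key} is in fact true without any curvature bound. This
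shows that the Type IIb behavior really occurs as $t\to\infty$. It also gives
Theorem \ref{main} directly for solutions of \eqref{graph}, with no need for
a global parametrization satisfying \eqref{mcf}.

\begin{thm}\label{rate}
Let $n\geq2$, and let $U$ be continuous on $\R^n\times[0,\infty)$ and a smooth
solution of \eqref{graph} for $t>0$. If $u=U(\cdot,0)$ satisfies
\eqref{super}, then $d(t)=\operatorname{dist}(0,M_t)$ satisfies
\[
\lim_{t\to\infty}\frac{d(t)}{\sqrt t}=\infty,
\qquad\text{and}\qquad
\limsup_{t\to\infty}\sqrt t\,\sup_{M_t}|H|=\infty .
\]
If $u(y)\geq c|y|^\alpha$ for $|y|\geq r_0$, where $c>0$ and $\alpha>1$, then
$d(t)\geq c(t/2)^{\alpha/2}$ for large $t$, and
$\limsup_{t\to\infty}t^{1-\alpha/2}\sup_{M_t}|H|>0$.
\end{thm}

\begin{proof}
The function $\psi=|x|^2+(2n+4)t$ satisfies
\[
\heat\psi^2=8\psi-2|\nabla\psi|^2\geq0 .
\]
For $\eta>0$, the function $f-\eta\psi^2$ is therefore a strict subsolution,
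as computed in any local parametrization satisfying \eqref{mcf}. It tends to
$-\infty$ as $|y|\to\infty$, uniformly for bounded $t$, so its maximum over
any time interval $[0,T]$ is attained at $t=0$. Letting $\eta\to0$ gives
\eqref{key}. Hence
\[
d(t)^2\geq\frac{t-C_a}{a}\qquad\text{for all } 0<a\leq\tfrac14,
\]
and $d(t)/\sqrt t\to\infty$. Under the second hypothesis,
$C_a\leq\max\{r_0^2,(ac^2)^{-1/(\alpha-1)}\}$. For large $t$ the choice
$a=c^{-2}(t/2)^{1-\alpha}$ gives $C_a\leq t/2$, and so
$d(t)^2\geq c^2(t/2)^\alpha$.

Finally, suppose that $\sup_{M_t}|H|\leq Kt^{\beta-1}$ for $t\geq t_0>0$, where
$\beta>0$. A point of $M_{t_0}$ moving with velocity $\vec{\mathbf H}$ then
stays bounded on bounded time intervals, so it can be followed for all time.
This shows that $d(t)\leq\mathrm{const}+Kt^\beta/\beta$. Taking
$\beta=\frac12$ with $K$ arbitrary, and $\beta=\frac\alpha2$ with $K$ small,
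proves the two assertions about $H$.
\end{proof}

The exponent is optimal: the solutions of \cite{IWZ}, with $\alpha=\gamma+1$
in the notation there, have maximal curvature comparable to $t^{\alpha/2-1}$.

\section{Proof of Theorem \ref{general}}\label{s4}

Throughout this section we suppose that the flow is smooth up to $t=0$, that
$x_0$ is proper, and that $t|A|^2\leq K$. As in \eqref{move},
\begin{equation}\label{move2}
|x(p,t)-x_0(p)|\leq D\sqrt t,\qquad D=2\sqrt{nK}.
\end{equation}
In particular $x$ is proper on $M^n\times[0,T]$ for every $T$. Recall that $H$
and $W$ both solve the linear equation $\heat v=|A|^2v$; see \cite{EH89}.

We first prove a local estimate. It is a simple instance of the local maximum
principle of Lee and Tam \cite{LT} for Ricci flow, which Cheng and Lu
\cite[Section 3]{CL} adapted to mean curvature flow.

\begin{lem}\label{local}
Let $|\Lambda|\leq R$ and $v=\pm(W-\Lambda H)$. If $v\leq0$ at $t=0$ wherever
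$|x_0|\leq R$, then
\[
v\leq \frac{Ct}{R^2}\quad\text{wherever}\quad |x|^2+2nt\leq\frac{R^2}{2},
\]
with $C=C(n,K)$.
\end{lem}

\begin{proof}
By parabolic scaling we may take $R=1$. Put $\chi=1-|x|^2-2nt$. On the compact
set $\Omega=\{\chi\geq0\}$ we have $\heat\chi=0$, $|\nabla\chi|\leq2$ and
$t\leq\frac12$. Let $\tau\in(0,\frac12]$ be so small that $\tau|A|^2\leq1$ on
$\Omega$, and put $s=t+\tau$. Then on $\Omega$
\[
s\leq1,\qquad s|A|^2\leq K+1,\qquad |v|\leq1+\sqrt n\,|A|\leq Cs^{-1/2}.
\]
Set $l=K+2$, $m=2l+1$ and $F=v\chi^ms^{-l}$. A positive maximum of $F$ on
$\Omega$ can occur only where $t>0$ and $\chi>0$. At such a point
$\nabla v/v=-m\nabla\chi/\chi$, and so
\[
0\leq\heat\log F=|A|^2+m(m+1)\frac{|\nabla\chi|^2}{\chi^2}-\frac ls
\leq\frac{4m(m+1)}{\chi^2}-\frac1s .
\]
Thus $\chi\leq Cs^{1/2}$ there, whence $F\leq Cs^{-1/2+m/2-l}=C$. It follows
that $v\leq Cs^l\leq Cs$ wherever $\chi\geq\frac12$. Now let $\tau\to0$.
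\end{proof}

\noindent\textbf{Proof of Theorem \ref{general}.}
Suppose that the solution is of Type III. We claim that for every $L>0$
\begin{equation}\label{W}
\sup\bigl\{|W(p,t)|:|x(p,t)|\leq L\sqrt t\,\bigr\}\to0
\quad\text{as } t\to\infty .
\end{equation}
Fix $S>0$ with $S^2\geq2(L^2+2n)$. For large $t$, apply Lemma \ref{local} with
$R=S\sqrt t$ to $W-\Lambda_+(R)H$ and to $\Lambda_-(R)H-W$. Since
$|H|\leq\sqrt{nK/t}$, the supremum in \eqref{W} is at most
\[
S\sqrt{nK}\,\frac{\max|\Lambda_\pm(R)|}{R}+\frac{C}{S^2}.
\]
Letting $t\to\infty$ and then $S\to\infty$ proves the claim.

As in \cite{C}, the smallness of $W$ is incompatible with (i). We show this by
following one curve instead of passing to a limit. Replacing $\omega$ by
$-\omega$ if necessary, assume $\theta=\langle\omega,e\rangle>0$, and put
$\sigma=(2D+1)/\theta$. Fix $p\in M^n$. Starting at $x(p,t)$, follow the
tangent vector field $-\omega+W\nu$ of $M_t$ for parameter length
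$\sigma\sqrt t$. This is possible because $M_t$ is complete and the field has
length at most $1$. For large $t$ the curve stays in
$\{|x|\leq(D+\sigma+1)\sqrt t\}$ by \eqref{move2}. So by \eqref{W} the
derivative of $\langle x,e\rangle$ along it is $-\theta+o(1)$, uniformly. At
its endpoint, therefore,
\[
\langle x,e\rangle\leq D\sqrt t-\sigma\theta\sqrt t+o(\sqrt t)
=-(D+1)\sqrt t+o(\sqrt t).
\]
But (i) and \eqref{move2} give
$\langle x,e\rangle\geq-D\sqrt t-\mathrm{const}$ on all of $M_t$. For large $t$
this is a contradiction. \hfill$\Box$

\begin{rem}
Both parts of \cite[Theorem 2.3]{C} assume (i).

(1) Part (B) concerns a mean-convex, noncollapsed boundary of a domain with
$|W|\leq C(1+|x|^2)^{(1-\epsilon)/2}H$. Such a hypersurface is proper and
satisfies (ii). So Theorem \ref{general} contains part (B), and noncollapsing
plays no role.

(2) Part (A) assumes $C_1H\leq W\leq C_2H$, which is (ii) with constant
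$\Lambda_\pm$. So Theorem \ref{general} contains it for proper immersions. For
complete immersions that are not proper, we need the Type III condition in the
form $\sup(1+t)|A|^2<\infty$, which is also the form used in the proof in
\cite{C}. In that case the maximum principle for bounded solutions of
$\heat v=|A|^2v$ on a complete flow of bounded curvature preserves
$C_1H\leq W\leq C_2H$. Then \eqref{W} is immediate, and the last paragraph of
the proof above applies unchanged.
\end{rem}

\begin{thebibliography}{9}

\bibitem{C} L. Cheng, \emph{On the Type IIb solutions to mean curvature flow},
arXiv:1603.06102.

\bibitem{CL} L. Cheng and Z. Lu, \emph{A mean curvature flow approach to
Hamilton's pinching theorem}, arXiv:2604.15792.

\bibitem{E} K. Ecker, \emph{Regularity Theory for Mean Curvature Flow},
Birkh\"auser, Boston, 2004.

\bibitem{EH89} K. Ecker and G. Huisken, \emph{Mean curvature evolution of
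entire graphs}, Ann. of Math. (2) \textbf{130} (1989), 453--471.

\bibitem{EH91} K. Ecker and G. Huisken, \emph{Interior estimates for
hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991),
547--569.

\bibitem{IWZ} J. Isenberg, H. Wu and Z. Zhang, \emph{On the precise
asymptotics of Type-IIb solutions to mean curvature flow}, Trans. Amer. Math.
Soc. Ser. B \textbf{9} (2022), 564--585.

\bibitem{LT} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles
along Ricci flow}, arXiv:2005.03189.

\end{thebibliography}

\end{document}
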